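\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\KS}{\mathrm{KS}}
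\newcommand{\Int}{\mathrm{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\hat}{\widehat}

\title{An Evolution Equation Approach to the Adiabatic Approximation
in Time-Dependent Density Functional Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify the adiabatic approximation of time-dependent density functional
theory on the three-dimensional torus. Suppose that a density moves at speed
$\eps$ through positive densities of non-degenerate ground states. We prove
that the potential which reproduces it exactly exists for times of order
$\eps^{-p}$, for every $p$. It differs from the instantaneous ground-state
potential by $O(\eps^2)$ and has no memory to any order in $\eps$. Coulomb
interactions and moving point nuclei are allowed. The proof rests on
instantaneous energy norms whose variation is integrable in time.
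\end{abstract}

\section{Introduction}

We study \emph{$N$ electrons on the torus $\TT=(\RR/2\pi\mathbb Z)^3$ in a slowly
varying potential $V$}. In terms of the slow time $s=\eps t$, their wave
function obeys
\begin{equation}\label{eq:lab}
 \im\eps\partial_s\psi=\Bigl(-\frac12\sum_j\Delta_j+\sum_{j<l}W(x_j-x_l)
 +\sum_jV(s,x_j)\Bigr)\psi ,
\end{equation}
where $W$ is a multiple, possibly zero, of the periodic Coulomb potential.
Density functional theory recovers the potential from the one-particle density
$\rho$. Given a path $s\mapsto\rho(s)$, there are two ways to do this:
\begin{itemize}
\item the \emph{static potential} is the one whose ground state has density
 $\rho(s)$ \cite{HK,KS};
\item the \emph{dynamical potential} is the one for which the solution of
 \eqref{eq:lab}, started in the ground state, has density $\rho(s)$ at all
 times \cite{RG,vL}.
\end{itemize}
The first depends only on the present density. The second depends on its
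whole history, a feature known as \emph{memory}. In both cases the potential
for $W=0$ is called the \emph{Kohn--Sham potential}. Subtracting from it the
potential of the interacting system gives the
\emph{Hartree-exchange-correlation potential}.

Nearly all computations in time-dependent density functional theory replace
the dynamical Hartree-exchange-correlation potential by the static one, and
then approximate the latter. The first step is the \emph{adiabatic
approximation}; see \cite{TGK,LM,Maitra}. It is generally taken for granted
that it becomes exact as $\eps\to0$. To our knowledge this has not been
proved, and it is the problem that we solve here.

The quantum adiabatic theorem \cite{Kato50,Nenciu} does not settle the matter.
It shows that the static potential produces almost the right density. We need
the opposite implication, and hence stability of the inverse map. That map is
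governed by a quasilinear equation. Its solutions have been constructed on
short intervals of the physical time $t$, during which a slowly driven system
hardly changes. On an interval of length $1/\eps$ even existence is in
question, and a straightforward Gr\"onwall estimate loses a factor
$\e^{C/\eps}$.

We assume that $\rho(s)$ is the positive density of a non-degenerate ground
state and that the motion is switched on smoothly. We prove the following.
For every $p$ and all small $\eps$, the dynamical potential exists for
$0\le t\le\eps^{-p}$ (Thm.~\ref{thm:existence}). On this whole interval it
equals the static potential up to $O(\eps^2)$ in $L^2$, and this rate is
optimal. It has an expansion in even powers of $\eps$, each coefficient of
which depends on finitely many time derivatives of $\rho$ at the present
instant (Thm.~\ref{thm:expansion}). Finally, these results apply to the true
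density of a Coulomb system with slowly moving point nuclei, which justifies
the adiabatic approximation for it (Thm.~\ref{thm:KS}).

The guiding idea is taken from the work of Derezi\'nski and Siemssen on the
Klein--Gordon equation \cite[Sect.~5]{DS}, which builds on that of Kato
\cite{Kato70}. They measure a solution by the instantaneous Hamiltonian. If
this Hamiltonian has a positive lower bound, it defines a norm. If its
variation in the sense of forms is integrable in time, the evolution is
uniformly bounded. The length of the time interval is irrelevant, and the
coefficients need almost no spatial regularity. We adapt this scheme in four
steps.
\begin{enumerate}[label=\arabic*.]
\item We pass to coordinates in which the nuclei are at rest. This produces a
 time-dependent metric and a shift vector.
\item We regard the potential as a Lagrange multiplier for the constraint
 $\rho_\psi=\rho$. The static problem is locally invertible, and this controls
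 all time derivatives of $\psi$ and $V$ except the highest one.
\item We measure the highest time derivative of $\psi$ by the instantaneous
 Hamiltonian. The spectral gap takes the place of the positive mass in
 \cite{DS}, and the terms of size $1/\eps$ cancel.
\item One term in the energy identity loses derivatives. The differentiated
 constraint converts it into terms whose coefficients are integrable in time.
\end{enumerate}

We now discuss earlier work. The arguments of Runge and Gross \cite{RG} and of
van Leeuwen \cite{vL} use Taylor series in time; see \cite{RPL} for a review.
Fournais, Lampart, Lewin and S{\o}rensen \cite{FLLS} showed that such series
are not suited to Coulomb singularities. The closest results to ours are those
of Lauritsen, Lewin and Oldenburg. In \cite{LLO1,LLO2} they proved short-time
existence and uniqueness of the dynamical potential on the torus for spatially
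analytic data, with Coulomb interactions and extended nuclei. In \cite{LLO3}
they developed a Sobolev theory of the same problem. We claim no priority for
local existence or uniqueness at fixed $\eps$, although we prove the versions
that we need. What is new here is the uniformity in $\eps$, the long time of
existence, and the adiabatic expansion. Non-adiabatic corrections are studied
numerically and formally in, e.g., \cite{TGK,LM,Cances}.

Several of our tools are classical. The force balance equation is that of
\cite{vL}. The moving frame is Hunziker's \cite{Hunziker}. Bounding slow time
derivatives in a problem with two time scales goes back to Kreiss
\cite{Kreiss}, and Lemma~\ref{lem:galerkin} follows the usual pattern for
saddle point problems \cite{Brezzi}.

Our results concern the exact static potential, not explicit approximations to
it. We do not treat the whole space or degenerate ground states, and our
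constants depend on $N$.

\subsection{Notation and conventions}

We write $\cK^a$ for the real Sobolev space of order $a$ on $\TT$, $|\cdot|_a$
for its norm and $\langle\cdot,\cdot\rangle$ for the duality. The space $\cH$
consists of the antisymmetric functions in
$L^2((\TT\times\{\uparrow,\downarrow\})^N)$. Its scalar product
$(\cdot|\cdot)$ is antilinear in the first argument. The associated Sobolev
spaces are $\cH^a$, with norms $\|\cdot\|_a$. For differential calculus,
complex spaces are regarded as real.

For a function $f$ on $\TT$ we put $\hat f=\sum_jf(x_j)$. The \emph{mixed
density} and the \emph{density} are defined by
\[
 \langle f,\rho[\eta,\psi]\rangle=\Re(\eta|\hat f\psi),\qquad
 \rho_\psi=\rho[\psi,\psi].
\]
The bounds on these products collected in Lemma~\ref{lem:products} are used
throughout. The projection onto the Fourier modes $|\xi|\le n$ on $\TT$ is
$P_n$, and $P_\infty=1$. Dots and superscripts $(j)$ denote derivatives in
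$s$. Finally, $C_0^l(\mathcal X)$ is the space of $C^l$ functions
$[0,S]\to\mathcal X$ whose derivatives of orders $0,\dots,l$ vanish at $s=0$.

\section{Assumptions and setting}

\subsection{The moving frame}\label{sub:frame}

Let $R_a(s)$ be finitely many smooth trajectories in $\TT$ that never meet and
are at rest for $s\notin[0,1]$. The Coulomb potential of point nuclei at
$R_a(s)$ is in general not differentiable in $s$ with values in $L^2$. To
repair this, let $\kappa_s$, with $\kappa_0=\mathrm{id}$, be the flow of the
vector field $\sum_a\theta(y-R_a(s))\dot R_a(s)$. Here $\theta$ is a cutoff
with small support that equals $1$ near zero. Near $R_a(0)$ the map $\kappa_s$
is the translation taking $R_a(0)$ to $R_a(s)$. Therefore the nuclear potential
composed with $\kappa_s$ belongs to $C^\infty(\RR;\cK^0)$.

We use $\kappa_s$ to pull back potentials as functions, densities as densities,
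and wave functions as half-densities in each variable. The last operation is
unitary. Eq.~\eqref{eq:lab} becomes
\begin{equation}\label{eq:S}
 \im\eps\dot\psi=(B_0+\hat V)\psi,\qquad B_0=H_0+\im\eps Z,
\end{equation}
where
\[
 H_0(s)=-\frac12\sum_j\nabla_j\cdot g(s,x_j)\nabla_j+Y(s),\qquad
 Z(s)=\sum_j\Bigl(\beta(s,x_j)\cdot\nabla_j
 +\frac12(\nabla\cdot\beta)(s,x_j)\Bigr).
\]
Here $g=(D\kappa_s^{T}D\kappa_s)^{-1}$, $\beta=(D\kappa_s)^{-1}\dot\kappa_s$,
and $Y$ is the sum of $\sum_{j<l}W(\kappa_sx_j-\kappa_sx_l)$ and a smooth
function. If no point nuclei move, then $g=1$ and $Z=0$.

\subsection{Assumptions on the Hamiltonian}

From now on we work with \eqref{eq:S} and use only the following properties.

\begin{assumption}\label{asm:H}\mbox{}
\begin{enumerate}[label=1.\alph*.,ref=1.\alph*]
\item $g$ and $\beta$ are real and smooth on $\RR\times\TT$, and $g$ is
 symmetric and positive definite.
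\item\label{asm:Y} $Y(s)$ is multiplication by a real symmetric function of the
 positions. It depends smoothly on $s$ as a bounded operator $\cH^1\to\cH$.
\item $\dot g$, $\dot Y$ and $\beta$ vanish for $s\notin[0,1]$.
\end{enumerate}
\end{assumption}

These hold in the situation of Sect.~\ref{sub:frame}. Indeed, for nearby $x,y$
the vector $\kappa_sx-\kappa_sy$ has length comparable to $|x-y|$, and all its
$s$-derivatives are $O(|x-y|)$. Hence all $s$-derivatives of
$W(\kappa_sx-\kappa_sy)$ are $O(|x-y|^{-1})$, and Assumption~\ref{asm:Y}
follows from Hardy's inequality.

For $V\in\cK^0$, the operators $H_0+\hat V$ and $B_0+\hat V$ are self-adjoint
on $\cH^2$ by the Kato--Rellich theorem. They are bounded below, have form
domain $\cH^1$, and have compact resolvents. By a \emph{solution} of
\eqref{eq:S} on $[0,S]$ we mean a pair
\[
 \psi\in C([0,S];\cH^2)\cap C^1([0,S];\cH),\qquad V\in C([0,S];\cK^0)
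\]
satisfying the equation. This notion does not depend on the frame. Adding a
function of $s$ alone to $V$ only changes the phase of $\psi$.

\subsection{Assumptions on the density}

\begin{definition}
Let $\cR$ be the set of pairs $(s,\rho)$, with $\rho\in\cK^2$ strictly
positive, for which there is $U\in\cK^0$ with the following property: the
lowest eigenvalue of $H=H_0(s)+\hat U$ is simple, and its normalized
eigenvector $\phi$ has density $\rho$.
\end{definition}

We always adjust $U$ by a constant so that $H\phi=0$. Since $H$ commutes with
complex conjugation, we take $\phi$ real. We will see that $\cR$ is open and
that $U$, the \emph{static potential}, is unique.

Fix an integer $k\ge3$, a number $A\ge1$ and a compact set $\cC\subset\cR$. The
path below may depend on $\eps$.

\begin{assumption}\label{asm:rho}\mbox{}
\begin{enumerate}[label=2.\alph*.,ref=2.\alph*]
\item $\rho\in C^{k+4}([0,S];\cK^2)$, where $0<S\le\eps^{2-k}$. Moreover,
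 $\int\rho(s)=N$, and $\rho^{(j)}(0)=0$ for $1\le j\le k+4$.
\item For all $s$, the distance of $(\min(s,1),\rho(s))$ from $\cC$ in
 $\RR\times\cK^2$ is at most $A\eps$.
\item\label{asm:L1}
 $\displaystyle\int_0^S\sum_{j=1}^{k+4}|\rho^{(j)}(s)|_2\,\dif s\le A$.
\end{enumerate}
\end{assumption}

Assumption~\ref{asm:L1} corresponds to the global assumption of \cite{DS}. A
smooth path $\RR\ni s\mapsto\rho(s)$ with $(s,\rho(s))\in\cR$ and $\dot\rho=0$
outside $[0,1]$ satisfies Assumption~\ref{asm:rho} for every $k$, with
$S=\eps^{2-k}$ and a suitable $A$.

\section{The force balance equation}

For $f\in\cK^3$ define
\begin{align*}
 X_f&=[\hat f,H_0]=\sum_j\Bigl((g\nabla f)(x_j)\cdot\nabla_j
 +\frac12(\nabla\cdot g\nabla f)(x_j)\Bigr),\\
 J_f&=\im[B_0,\hat f]=-\im X_f-\eps\,\hat{\beta\cdot\nabla f}.
\end{align*}
The operator $J_f$ is symmetric. For $\sigma\in\cK^1$ put
$L_\sigma f=-\nabla\cdot(\sigma g\nabla f)$. For $V\in\cK^0$ we define
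$L_\sigma V\in\cK^{-3}$ by duality, so that
\begin{equation}\label{eq:Lbound}
 |L_\sigma V|_{-3}\le C|\sigma|_1|V|_0 .
\end{equation}
Since $2\Re(\bar\psi X_f\psi)=\sum_j\nabla_j\cdot(|\psi|^2(g\nabla f)(x_j))$,
we have for $\psi\in\cH^2$
\begin{equation}\label{eq:virial}
 2\Re(\hat V\psi|X_f\psi)=-\langle L_{\rho_\psi}V,f\rangle .
\end{equation}
We also introduce the symmetric real-bilinear map $q$ given by
\[
 \langle q[\eta,\psi],f\rangle=\eps\Re(\eta|\dot J_f\psi)
 +\Re(B_0\eta|\im J_f\psi)+\Re(B_0\psi|\im J_f\eta).
\]
Its values have mean zero. Pairing $\cH^{-1}$ with $\cH^1$ in the middle term
and using \eqref{eq:p3}, we get
\begin{equation}\label{eq:qbound}
 |q[\eta,\psi]|_{-3}\le C\|\eta\|_1\|\psi\|_2 .
\end{equation}
The bounds \eqref{eq:Lbound} and \eqref{eq:qbound} are uniform in $s$ and
$\eps\le1$. They remain true when the coefficients of $L$ and $q$ are
differentiated in $s$.

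\begin{proposition}
Every solution of \eqref{eq:S} satisfies
\begin{equation}\label{eq:force}
 L_{\rho_\psi}V=q[\psi,\psi]-\eps^2\ddot\rho_\psi .
\end{equation}
\end{proposition}
\begin{proof}
We have $\eps\partial_s(\psi|\hat f\psi)=(\psi|J_f\psi)$. As $J_f$ is symmetric
and $J_f\psi$ is continuous in $\cH$, we may differentiate again:
\[
 \eps\partial_s(\psi|J_f\psi)=\eps(\psi|\dot J_f\psi)
 +2\Re\bigl((B_0+\hat V)\psi\big|\im J_f\psi\bigr).
\]
The term containing $V$ equals $2\Re(\hat V\psi|X_f\psi)$. Now use
\eqref{eq:virial}.
\end{proof}

The next statement allows us to speak of \emph{the} dynamical potential.

\begin{proposition}\label{prop:unique}
Let $(\psi,V)$ and $(\psi',V')$ be solutions with $\psi(0)=\psi'(0)$ and
$\rho_\psi=\rho_{\psi'}>0$. Suppose that $(\psi,V)$ is $C^1$ with values in
$\cH^2\times\cK^0$. Then $V'-V$ is a function of $s$ alone.
\end{proposition}
\begin{proof}
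After a change of phase, $w=V'-V$ has mean zero. Put $\eta=\psi'-\psi$ and
$B=B_0+\hat V$, so that $\im\eps\dot\eta=B\eta+\hat w\psi'$. By
\eqref{eq:force}, $L_{\rho_\psi}w=q[\eta,\psi+\psi']$. Thus \eqref{eq:qbound}
and Lemma~\ref{lem:elliptic} give $|w|_{-1}\le C\|\eta\|_1$.

Equality of the densities implies
$\Re(\dot\psi'|\hat w\psi')=\Re(\dot\psi|\hat w\psi)$. Therefore
\[
 \Re(\dot\eta|B\eta)=-\Re(\dot\eta|\hat w\psi')=\Re(\dot\psi|\hat w\eta).
\]
Choose $b$ so large that $(\eta|(B+b)\eta)$ is equivalent to $\|\eta\|_1^2$.
Then
\[
 \partial_s(\eta|(B+b)\eta)=(\eta|\dot B\eta)
 +2\Re\bigl(\eta\big|\hat w(\dot\psi-\im b\eps^{-1}\psi)\bigr)
 \le C_\eps\|\eta\|_1^2 .
\]
By Gr\"onwall's inequality $\eta=0$, and hence $w=0$.
\end{proof}

Note that the shift by $b$ costs a factor $1/\eps$. In Sect.~\ref{sec:evolution}
the spectral gap will allow us to do without it.

\section{Instantaneous ground states}

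Let $(s,\rho)\in\cR$, and let $U$, $H$, $\phi$ be as in the definition of
$\cR$. The spectral gap yields
\begin{equation}\label{eq:gap}
 \|\eta\|_1^2\le C\bigl((\eta|H\eta)+|(\phi|\eta)|^2\bigr),\qquad\eta\in\cH^1 .
\end{equation}
By \eqref{eq:virial} and \eqref{eq:p3},
$|L_\rho v|_{-3}\le C\|\hat v\phi\|_{-1}$. Also
$\langle v,\rho\rangle=(\phi|\hat v\phi)$. So Lemma~\ref{lem:elliptic} gives
\begin{equation}\label{eq:infsup}
 |v|_{-1}\le C\|\hat v\phi\|_{-1},\qquad v\in\cK^0 .
\end{equation}

\begin{proposition}\label{prop:A}
The map
\[
 \cA(\eta,v,\lambda)=\bigl(H\eta+\hat v\phi+\im\lambda\phi,\;
 2\rho[\phi,\eta],\;\Im(\phi|\eta)\bigr)
\]
is an isomorphism from $\cH^2\times\cK^0\times\RR$ onto
$\cH\times\cK^2\times\RR$.
\end{proposition}
\begin{proof}
Suppose that $\cA(\eta,v,\lambda)=0$. Pairing the first component with $\phi$
and taking the imaginary part, we get $\lambda=0$. The other two components
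give $(\phi|\eta)=0$. Pairing the first component with $\eta$ gives
$(\eta|H\eta)=-\langle v,\rho[\phi,\eta]\rangle=0$. Thus $\eta=0$ by
\eqref{eq:gap}, and $v=0$ by \eqref{eq:infsup}.

It remains to show that $\cA$ is Fredholm of index zero. For this purpose we
may replace $H$ by $H+1$, and drop $\lambda$ together with the last component.
After eliminating $\eta$ we are left with
\[
 \chi:\cK^0\to\cK^2,\qquad \chi v=\rho[\phi,(H+1)^{-1}\hat v\phi].
\]
Write $v=(1-\frac12\nabla\cdot g\nabla)f$. The map $f\mapsto v$ is an
isomorphism $\cK^2\to\cK^0$. Since $H\phi=0$,
\[
 (H+1)\hat f\phi=\hat v\phi-\sum_j(g\nabla f)(x_j)\cdot\nabla_j\phi .
\]
The norm of the sum in $\cH$ is at most $C\|\nabla f\|_{L^3}\|\phi\|_2$, so it
defines a compact operator on $\cK^2$. Up to a compact operator, therefore,
$\chi v=\rho[\phi,\hat f\phi]$. Now
\[
 \rho[\phi,\hat f\phi](x)=\rho(x)f(x)
 +N(N-1)\int|\phi(x,x_2,\dots,x_N)|^2f(x_2)\,\dif x_2\cdots\dif x_N ,
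\]
with spins summed. The last term has norm at most
$C\|f\|_{L^\infty}\|\phi\|_2^2$ in $\cK^2$, so it is compact as well. Finally,
multiplication by $\rho>0$ is an automorphism of $\cK^2$.
\end{proof}

\begin{proposition}\label{prop:static}
The set $\cR$ is open in $\RR\times\{\rho\in\cK^2:\int\rho=N\}$. The potential
$U$ is unique, and $\phi$ is unique up to sign. Locally,
$(\phi,U)\in\cH^2\times\cK^0$ is a smooth function of $(s,\rho)$.
\end{proposition}
\begin{proof}
Uniqueness follows from the argument of \cite{HK}. If $U',H',\phi'$ is a second
choice, then
\[
 0\le(\phi'|H\phi')=\langle U-U',\rho\rangle=-(\phi|H'\phi)\le0 .
\]
Hence $\phi'=\pm\phi$ and $(\hat U-\hat U')\phi=0$. By \eqref{eq:infsup},
$U=U'$.

Next, consider the following system for $(\psi,V,\lambda)$:
\begin{equation}\label{eq:implicit}
 (H_0(s)+\hat V)\psi+\im\lambda\phi=F,\qquad\rho_\psi=\rho,\qquad
 \Im(\phi|\psi)=0 .
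\end{equation}
Its linearization at $(\phi,U,0)$ is $\cA$. Keep $\phi$ fixed, put $F=0$ and
vary $(s,\rho)$. The implicit function theorem gives a locally unique solution
that depends smoothly on $(s,\rho)$. Since $(\bar\psi,V,-\lambda)$ is also a
solution, $\psi$ is real and $\lambda=0$. So zero is an eigenvalue of
$H_0(s)+\hat V$. The second eigenvalue remains positive by continuity. Hence
zero is the lowest eigenvalue, and it is simple.
\end{proof}

We apply the implicit function theorem to \eqref{eq:implicit} once more, now
letting $\phi$ be the ground state that belongs to $(s,\rho)$. For small
$F\in\cH$ there is a unique solution near $(\phi,U,0)$. We write
\begin{equation}\label{eq:Theta}
 (\psi,V)=\Theta(s,\rho,F).
\end{equation}
The map $\Theta$ is smooth, and $\Theta(s,\rho,0)=(\phi,U)$. Replacing $F$ by
$\bar F$ replaces $(\psi,V,\lambda)$ by $(\bar\psi,V,-\lambda)$.

We also need Prop.~\ref{prop:A} when only finitely many modes of the density
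are prescribed.

\begin{lemma}\label{lem:galerkin}
Let $P=P_n$ with $0\le n<\infty$. For $\eta\in\cH^2$ and $v\in P\cK^0$,
\[
 \|\eta\|_2+|v|_0\le C\bigl(\|H\eta+\hat v\phi\|_0+|P\rho[\phi,\eta]|_2
 +|\Im(\phi|\eta)|\bigr),
\]
where $C$ is independent of $n$.
\end{lemma}
\begin{proof}
Put
\[
 (\eta_*,v_*,\lambda)=\cA^{-1}\bigl(H\eta+\hat v\phi,\;2P\rho[\phi,\eta],\;
 \Im(\phi|\eta)\bigr).
\]
Then $(\eta_*,v_*)$ is bounded by the right-hand side of the lemma, and pairing
with $\phi$ shows that $\lambda=0$. Let $\zeta=\eta-\eta_*$, $w=v-Pv_*$ and
$h=(1-P)v_*$. We have
\[
 H\zeta+\hat w\phi=\hat h\phi,\qquad P\rho[\phi,\zeta]=0,\qquad(\phi|\zeta)=0 .
\]
Pair the first equation with $\zeta$ and take the real part. The term with $w$
drops out, and \eqref{eq:gap} gives $\|\zeta\|_1\le C|h|_{-1}$. Then
\eqref{eq:infsup} gives $|w|_{-1}\le C|h|_{-1}$. The function $w$ contains only
frequencies $\le n$, and $h$ only frequencies $>n$. Hence $|w|_0\le C|h|_0$.
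The first equation now yields $\|\zeta\|_2\le C|h|_0$, and $|h|_0\le|v_*|_0$.
\end{proof}

By continuity, the constants of this section are uniform on a neighbourhood of
$\cC$. The same holds for bounds on any fixed number of derivatives of $\phi$,
$U$ and $\Theta$.

\section{Evolution}\label{sec:evolution}

In this section and the next, Assumptions~\ref{asm:H} and~\ref{asm:rho} are in
force and $0<\eps\le\eps_0$. The constants $\eps_0$, $\delta$, $c$, $C$ depend
only on $N$, $g$, $\beta$, $Y$, $k$, $A$ and $\cC$.

For small $\eps_0$ we have $(s,\rho(s))\in\cR$. Let $U(s)$, $H(s)$, $\phi(s)$
be the corresponding objects, with $\phi$ chosen continuous. They are of class
$C^{k+4}$, and their derivatives vanish at $s=0$. Set
\[
 r(s)=\mathbf 1_{[0,1]}(s)+\sum_{j=1}^{k+2}|\rho^{(j)}(s)|_2 .
\]
By Assumption~\ref{asm:rho} and the chain rule,
\begin{equation}\label{eq:r}
 r\le C,\qquad\int_0^Sr\,\dif s\le C,\qquad
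 \|\phi^{(j)}\|_2+|U^{(j)}|_0\le Cr\quad(1\le j\le k+2).
\end{equation}
The bound $Cr$ also holds for $Z$ and its derivatives as operators
$\cH^1\to\cH$. It holds for the derivatives of $H_0$ as operators
$\cH^2\to\cH$ and $\cH^1\to\cH^{-1}$.

Fix $P=P_n$ with $0\le n<\infty$. We first consider the \emph{truncated
problem}
\begin{equation}\label{eq:trunc}
\begin{gathered}
 \im\eps\dot\psi=B\psi,\qquad B=B_0+\hat V,\qquad V=U+v,\qquad v=Pv,\\
 P\rho_\psi=P\rho,\qquad\Im(\phi|\psi)=0,\qquad\psi(0)=\phi(0).
\end{gathered}
\end{equation}
We call a solution \emph{regular} if $\eta=\psi-\phi$ belongs to
$C_0^{k+1}(\cH^2)$ and $v$ to $C_0^{k+1}(\cK^0)$.Suppose that $\psi$ solves the Schr\"odinger equation with $\psi(0)=\phi(0)$
and $\dot\psi(0)=0$. Differentiating the first constraint twice and the second
once, we see that the constraints are equivalent to
\begin{subequations}\label{eq:multiplier}
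\begin{align}
 PL_{\rho_\psi}(U+v)&=P\bigl(q[\psi,\psi]-\eps^2\ddot\rho\bigr),\\
 \langle U+v,\rho[\phi,\psi]\rangle&=\eps\Im(\dot\phi|\psi)-\Re(B_0\phi|\psi).
\end{align}
\end{subequations}
We take $\delta$ so small that $\|\eta\|_2\le2\delta$ implies
$\rho_\psi\ge\frac12\min\rho$ and $\Re(\phi|\psi)\ge\frac12$. Then
Lemma~\ref{lem:elliptic} applies to \eqref{eq:multiplier}.

For a regular solution define
\[
 M=1+\sum_{j=1}^k\|\psi^{(j)}\|_1,\qquad
 d_j=\|\eta^{(j)}\|_2+|v^{(j)}|_0,\qquad
 D_j=\sum_{l=1}^j\bigl(\|\psi^{(l)}\|_2+|V^{(l)}|_0\bigr).
\]
The next two propositions concern a regular solution on an interval
$[0,S']\subset[0,S]$ on which
\begin{equation}\label{eq:boot}
 \|\eta\|_2\le\delta,\qquad M\le\eps^{-1/2}.
\end{equation}

\begin{proposition}\label{prop:lower}
If $\delta$ and $\eps_0$ are small enough, then
\begin{subequations}
\begin{align}
 d_j&\le C\eps M,&&0\le j\le k-1,\label{eq:d}\\
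 D_j&\le C(r+\eps^{k-j}M),&&1\le j\le k-1,\label{eq:D}\\
 |v^{(k)}|_{-1}&\le CM.\label{eq:vk}
\end{align}
\end{subequations}
In particular, $D_{k-1}\le C$.
\end{proposition}
\begin{proof}
We rewrite \eqref{eq:trunc} as
\[
 H\eta+\hat v\phi=\im\eps(\dot\psi-Z\psi)-\hat v\eta,\qquad
 2P\rho[\phi,\eta]=-P\rho[\eta,\eta],\qquad\Im(\phi|\eta)=0 .
\]
Lemma~\ref{lem:galerkin} gives $d_0\le C(\eps M+\delta d_0)$. For small
$\delta$ it follows that $d_0\le C\eps M\le C\eps^{1/2}$.

For $1\le j\le k-1$, differentiate the three equations $j$ times and apply the
same lemma to $(\eta^{(j)},v^{(j)})$. By \eqref{eq:r},
\begin{equation}\label{eq:dj}
 d_j\le C\Bigl(\eps\|\psi^{(j+1)}\|_0+\eps rM+r\sum_{l=0}^{j-1}d_l
 +\sum_{l=0}^jd_ld_{j-l}\Bigr).
\end{equation}
The two terms $d_0d_j$ can be absorbed into the left-hand side. As
$\eps M\le1$, induction on $j$ proves \eqref{eq:d}.

Inserting \eqref{eq:d} into \eqref{eq:dj} we obtain
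$d_j\le C(r+\eps\|\psi^{(j+1)}\|_0+\sum_{l=1}^{j-1}d_l)$. Consequently
\[
 D_j\le C\Bigl(r+\eps\sum_{l=1}^{j+1}\|\psi^{(l)}\|_0\Bigr).
\]
Thus $D_{k-1}\le C(r+\eps M)$, and $D_j\le C(r+\eps D_{j+1})$ for $j\le k-2$.
Downward induction proves \eqref{eq:D}.

Finally, differentiate \eqref{eq:multiplier} $k$ times, and keep only the terms
with $v^{(k)}$ on the left. Each remaining term contains at most one factor
$\psi^{(k)}$. Its other factors are bounded, wave functions in $\cH^2$ and
potentials in $\cK^0$. By \eqref{eq:Lbound}, \eqref{eq:qbound} and
\eqref{eq:p2}, only the $\cH^1$ norm of $\psi^{(k)}$ is needed. Therefore
\[
 |PL_{\rho_\psi}v^{(k)}|_{-3}+|\langle v^{(k)},\rho[\phi,\psi]\rangle|\le CM .
\]
Lemma~\ref{lem:elliptic} now gives \eqref{eq:vk}.
\end{proof}

The following estimate is the heart of the paper.

\begin{proposition}\label{prop:energy}
If $\eps_0$ is small enough, then $M\le C$ on $[0,S']$.
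\end{proposition}
\begin{proof}
The derivative $u=\psi^{(k)}$ satisfies
\begin{equation}\label{eq:u}
 \im\eps\dot u=Bu+\hat v^{(k)}\psi+R,\qquad
 R=(B_0+\hat U)^{(k)}\psi+\sum_{j=1}^{k-1}\binom kjB^{(j)}\psi^{(k-j)} .
\end{equation}
Since $D_{k-1}\le C$, we have $\|R\|_0\le C$ and $M\le C(1+\|u\|_1)$. We define
the \emph{instantaneous energy}
\[
 \cE=C_*+(u|Bu)+2\Re(u|R),
\]
where $C_*$ is a large constant.

First we show that $\cE$ is equivalent to $M^2$. Differentiating
$\Im(\phi|\psi)=0$ and $\|\psi\|_0^2=1$ $k$ times, we find that $\Im(\phi|u)$
and $\Re(\psi|u)$ are bounded. Moreover,
$|(\eta|u)|\le C\eps M^2\le C$. Hence $|(\phi|u)|\le C$. The form
$B-H=\im\eps Z+\hat v$ has norm $O(\eps^{1/2})$ on $\cH^1$. So \eqref{eq:gap}
gives $(u|Bu)\ge c\|u\|_1^2-C$. For a suitable $C_*$ we conclude that
\begin{equation}\label{eq:equiv}
 cM^2\le\cE\le CM^2,\qquad\cE(0)=C_* .
\end{equation}

Next we differentiate. By \eqref{eq:u} and $\Re(\dot u|\im\eps\dot u)=0$,
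\begin{align}
 \dot\cE&=(u|\dot Bu)+2\Re(u|\dot R)+2\Re(\dot u|Bu+R)\notag\\
 &=(u|\dot Bu)+2\Re(u|\dot R)
 -2\bigl\langle v^{(k)},\rho[\psi^{(k+1)},\psi]\bigr\rangle .\label{eq:Edot}
\end{align}
No negative power of $\eps$ appears. The last term contains $\psi^{(k+1)}$,
which $\cE$ does not control. However, $v^{(k)}=Pv^{(k)}$, so we may use the
derivative of order $k+1$ of the constraint $P\rho_\psi=P\rho$:
\begin{equation}\label{eq:cancel}
 2\bigl\langle v^{(k)},\rho[\psi^{(k+1)},\psi]\bigr\rangle
 =\Bigl\langle v^{(k)},\;\rho^{(k+1)}
 -\sum_{j=1}^k\binom{k+1}j\rho[\psi^{(j)},\psi^{(k+1-j)}]\Bigr\rangle .
\end{equation}

Put $\mu=r+\eps^{k-2}$. Since $S\le\eps^{2-k}$, we have
$\int_0^S\mu\,\dif s\le C$. By \eqref{eq:D} and \eqref{eq:boot},
\begin{equation}\label{eq:mu}
 D_1\le C\mu,\qquad
 D_jD_{k+1-j}\le C(r+\eps^{k-1}M^2)\le C\mu\quad(2\le j\le k-1).
\end{equation}
We now estimate the three terms of \eqref{eq:Edot}.
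\begin{enumerate}[label=(\roman*)]
\item We have $|(u|\dot Bu)|\le C(r+D_1)M^2\le C\mu M^2$.
\item The derivative of the first term of $R$ is $O(r)$ in $\cH$. The rest of
 $\dot R$ is a combination of the vectors $B^{(j)}\psi^{(k+1-j)}$ with
 $1\le j\le k$. By \eqref{eq:p1} and \eqref{eq:vk}, their norms in $\cH^{-1}$
 are bounded by
 \[
  C(r+D_1)M\quad(j=1),\qquad CMD_1\quad(j=k),\qquad
  C(r+D_j)D_{k+1-j}\quad\text{otherwise}.
 \]
 Hence $\|\dot R\|_{-1}\le C\mu M$ and $|(u|\dot R)|\le C\mu M^2$.
\item In \eqref{eq:cancel} we have $|\rho^{(k+1)}|_1\le r$. By \eqref{eq:p2},
 the norms of the mixed densities in $\cK^1$ are at most $CMD_1$ for $j=1,k$,
 and at most $CD_jD_{k+1-j}$ otherwise. In view of \eqref{eq:vk}, the
 expression \eqref{eq:cancel} is bounded by $C\mu M^2$.
\end{enumerate}
Thus $\dot\cE\le C\mu\cE$. Gr\"onwall's inequality and \eqref{eq:equiv}
complete the proof.
\end{proof}

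\begin{proposition}\label{prop:trunc}
For every $0\le n<\infty$, the problem \eqref{eq:trunc} has a regular solution
on $[0,S]$. Uniformly in $n$,
\begin{equation}\label{eq:final}
 d_j\le C\eps\quad(0\le j\le k-1),\qquad
 D_j\le C(r+\eps^{k-j})\quad(1\le j\le k-1).
\end{equation}
\end{proposition}
\begin{proof}
We first construct a candidate. In this part of the proof, bounds may depend on
$n$, $\eps$ and $\rho$.

For $\|\eta\|_2\le2\delta$ and $\psi=\phi+\eta$, regard \eqref{eq:multiplier}
as a linear system for $v\in P\cK^0$. Both sides of its first equation have
mean zero, so it is a square system. By Lemma~\ref{lem:elliptic} it has a
unique solution $v(s,\eta)$. This is a $C^{k+2}$ function with bounded
derivatives.

Up to order $k+2$ at $s=0$, the coefficients of \eqref{eq:multiplier} agree
with those of the problem in which all data are frozen at $s=0$. That problem
is solved by $\psi=\phi(0)$, $v=0$. Hence $v(\cdot,\eta(\cdot))$ belongs to
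$C_0^{k+2}(\cK^0)$ whenever $\eta\in C_0^{k+2}(\cH^2)$.

Let $\vartheta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty[$. Put
\[
 G(s,\eta)=\eps^{-1}\vartheta(\|\eta\|_2^2/\delta^2)\,\hat{v(s,\eta)}\,(\phi+\eta).
\]
Since $v$ is a trigonometric polynomial, $G$ is a $C^{k+2}$ map
$[0,S]\times\cH^2\to\cH^2$ with bounded derivatives. Let $\cS$ be the solution
operator of Appx.~\ref{appx:evolution} for the generator
$\eps^{-1}(B_0+\hat U)$. We solve
\begin{equation}\label{eq:picard}
 \eta=\cS(\im Z\phi-\im\dot\phi)+\cS G(\cdot,\eta)
\end{equation}
by iteration, starting from zero. By Lemma~\ref{lem:duhamel} the iterates
$\eta_m$ belong to $C_0^{k+2}(\cH^2)$. They converge uniformly on $[0,S]$,
because $G$ is globally Lipschitz and $\cS$ satisfies \eqref{eq:volterra}.

Suppose that the iterates are bounded in $C^{l-1}$, where $1\le l\le k+2$. The
chain rule and \eqref{eq:volterra} give
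\[
 [\eta_{m+1}]_l(s)\le C'+C'\int_0^s[\eta_m]_l(s')\,\dif s',
\]
so they are bounded in $C^l$. Hence they are bounded in $C^{k+2}$, and by
interpolation they converge in $C_0^{k+1}(\cH^2)$.

As long as $\|\eta\|_2\le\delta$, the limit yields a regular solution of
\eqref{eq:trunc}. At $s=0$ we have $\eta=0$ and $M=1$. On the largest interval
$[0,S']$ on which \eqref{eq:boot} holds, Props.~\ref{prop:lower}
and~\ref{prop:energy} give $M\le C$ and $\|\eta\|_2\le C\eps$, now with uniform
constants. For small $\eps_0$ these bounds are strictly better than
\eqref{eq:boot}. Hence $S'=S$, and \eqref{eq:final} follows from
Prop.~\ref{prop:lower}.
\end{proof}

It remains to remove the truncation.

\begin{theorem}\label{thm:existence}
Under Assumptions~\ref{asm:H} and~\ref{asm:rho}, and for $\eps\le\eps_0$, there
is a solution $(\psi,V)$ of \eqref{eq:S} on the whole interval $[0,S]$ with the
following properties:
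\begin{enumerate}[label=(\roman*)]
\item $\psi(0)=\phi(0)$, $\rho_\psi=\rho$ and $\Im(\phi|\psi)=0$.
\item\label{it:bound} $(\psi,V)\in C^{k-2}([0,S];\cH^2\times\cK^0)$, and
 \[
  \|\partial_s^j(\psi-\phi)\|_2+|\partial_s^j(V-U)|_0\le C\eps,\qquad
  0\le j\le k-2 .
 \]
\item Any other solution with the same initial state and the same density has
 a potential that differs from $V$ by a function of $s$ alone.
\end{enumerate}
\end{theorem}
\begin{proof}
The solutions $(\psi_n,V_n)$ of Prop.~\ref{prop:trunc} are bounded in
$C^{k-1}([0,S];\cH^2\times\cK^0)$. By the theorems of Rellich and
Arzel\`a--Ascoli, a subsequence converges to some $(\psi,V)$ in
$C^{k-2}([0,S];\cH^1\times\cK^{-1})$. For each $s$, the derivatives up to order
$k-2$ converge weakly in $\cH^2\times\cK^0$. Hence the limits are Lipschitz
with values in that space and satisfy \ref{it:bound}.

By \eqref{eq:p1},
\[
 \|\hat V_n\psi_n-\hat V\psi\|_{-1}
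 \le C\bigl(|V_n|_0\|\psi_n-\psi\|_1+|V_n-V|_{-1}\|\psi\|_2\bigr)\to0,
\]
so the limit solves \eqref{eq:S}. The constraints pass to the limit as well.
The last assertion is Prop.~\ref{prop:unique}.
\end{proof}

\begin{remark}
We used the positivity of $H$, and not merely the isolation of the eigenvalue
that suffices in the usual adiabatic theorem. Without positivity, the
constrained dynamics can be linearly unstable. For example, two free orbitals
$\e^{\pm\im p\cdot x}$ have constant total density. The linear response of this
density to the potential $\e^{\im(\xi\cdot x-\omega t)}$ is proportional to
$\sum_\pm((\omega\mp p\cdot\xi)^2-|\xi|^4/4)^{-1}$. It vanishes for
$\omega^2=|\xi|^4/4-(p\cdot\xi)^2$, which is negative if $\xi=p\ne0$.
\end{remark}

\section{The adiabatic expansion}

With the uniform bounds in hand, the expansion follows from the static theory.
We write $\nabla_s=\partial_s-Z$.

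\begin{theorem}\label{thm:expansion}
There are smooth $\cK^0$-valued functions
$U_{2j}(s,\rho,\dot\rho,\dots,\rho^{(2j)})$, $j\ge1$, which depend neither on
$\eps$ nor on the path, with the following property. If $J\ge0$ and
$2J+3\le k$, then the potential of Thm.~\ref{thm:existence} satisfies
\[
 \sup_{0\le s\le S}\Bigl|V(s)-U(s)-\sum_{j=1}^J\eps^{2j}
 U_{2j}\bigl(s,\rho(s),\dots,\rho^{(2j)}(s)\bigr)\Bigr|_0\le C\eps^{2J+2}.
\]
In particular, $|V-U|_0\le C\eps^2$ on $[0,S]$.
\end{theorem}
\begin{proof}
The solution satisfies \eqref{eq:implicit} with $F=\im\eps\nabla_s\psi$ and
$\lambda=0$, and it is close to $(\phi,U)$. Hence
\[
 (\psi,V)=\Theta(s,\rho,\im\eps\nabla_s\psi).
\]
Define
\[
 (\psi^{[0]},V^{[0]})=(\phi,U),\qquad
 (\psi^{[l+1]},V^{[l+1]})=\Theta(s,\rho,\im\eps\nabla_s\psi^{[l]}).
\]
Let $e_l$ be the norm of $(\psi,V)-(\psi^{[l]},V^{[l]})$ in
$C^{k-2-l}([0,S];\cH^2\times\cK^0)$. By Thm.~\ref{thm:existence},
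$e_0\le C\eps$. The derivatives of $\Theta$ are bounded, so the chain rule gives
$e_{l+1}\le C\eps e_l$. Thus $e_l\le C\eps^{l+1}$ for $l\le k-2$.

By construction, $(\psi^{[l]},V^{[l]})(s)$ is a smooth function of $\eps$ near
zero and of $(s,\rho(s),\dots,\rho^{(l)}(s))$. Since $Z$ is real, the symmetry
of $\Theta$ shows inductively that the substitution $\eps\mapsto-\eps$
conjugates $\psi^{[l]}$ and leaves $V^{[l]}$ unchanged. Changing the sign of
$\phi$ does not affect $V^{[l]}$ either. The induction used for $e_l$ also
gives $V^{[l+1]}-V^{[l]}=O(\eps^{l+1})$.

Consequently the Taylor coefficient of $\eps^{2j}$ in $V^{[l]}$ is the same for
all $l\ge2j$. We call it $U_{2j}$. The theorem follows from Taylor's formula
for the even function $V^{[2J+1]}$ and from $e_{2J+1}\le C\eps^{2J+2}$.
\end{proof}

Thus two histories that agree near an instant $s$ produce the same potential at
that instant, up to the order allowed by their smoothness. Let us identify the
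leading correction. The vector $\nabla_s\phi$ is orthogonal to $\phi$, so there
is a unique real $b\perp\phi$ with $Hb=\nabla_s\phi$.

\begin{proposition}
Let $\sigma\in\cK^2$ have mean zero, and let $(\phi',U')$ be the derivative of
$(\phi,U)$ with respect to $\rho$ in the direction $\sigma$. Then
\begin{equation}\label{eq:U2}
 \langle U_2,\sigma\rangle=-2(\phi'|\nabla_sb)-(b|\hat U'b).
\end{equation}
If $H_0$ does not depend on $s$ and $Z=0$, then
\begin{equation}\label{eq:work}
 \langle U_2,\dot\rho\rangle=-\partial_s(b|Hb).
\end{equation}
\end{proposition}
\begin{proof}
Expanding \eqref{eq:implicit} in $\eps$, we find
$\psi^{[2]}=\phi+\im\eps b+\eps^2a+O(\eps^3)$, where $a$ is real and
\[
 Ha+\hat U_2\phi=-\nabla_sb,\qquad2\rho[\phi,a]=-\rho_b .
\]
On the other hand, $H\phi'=-\hat U'\phi$ and $2\rho[\phi,\phi']=\sigma$. Pairing
the equation for $a$ with $2\phi'$ gives \eqref{eq:U2}. For \eqref{eq:work}
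take $\sigma=\dot\rho$, so that $\phi'=Hb$ and $\hat U'=\dot H$.
\end{proof}

The quantity $(b|Hb)$ is the cranking energy of Inglis \cite{Inglis}. It
vanishes at $s=0$. In the situation of \eqref{eq:work} it is positive wherever
$\dot\rho\ne0$. Therefore, for every non-constant smooth path, $U_2(s)$ is
non-constant in $x$ for some $s$. The rate $\eps^2$ in
Thm.~\ref{thm:expansion} cannot be improved, even modulo functions of $s$.

\section{The Kohn--Sham potential}

We return to \eqref{eq:lab} and compare two systems in the same moving frame.
The superscript $\Int$ refers to the interaction $W$, and the superscript $\KS$
to zero interaction. The density is no longer prescribed: it is produced by the
interacting system, and it depends on $\eps$.

\begin{assumption}\label{asm:KS}
In the moving frame, $V_\ext\in C^\infty(\RR;\cK^0)$, and $\dot V_\ext=0$
outside $[0,1]$. For every $s$, the ground state of
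$H_0^\Int(s)+\hat V_\ext(s)$ is non-degenerate, and its density $\rho_0(s)$
satisfies $(s,\rho_0(s))\in\cR^\KS$.
\end{assumption}

The potential $V_\ext$ may thus consist of moving point nuclei and an arbitrary
smooth field. Let $\rho^\eps$ be the density of the interacting solution with
potential $V_\ext$ that starts in the ground state.

\begin{theorem}\label{thm:KS}
Suppose that Assumption~\ref{asm:KS} holds, and let $p\ge1$ and $J\ge0$ be
integers. For all sufficiently small $\eps$, the following is true for
$0\le t=s/\eps\le\eps^{-p}$.
\begin{enumerate}[label=(\roman*)]
\item There is a potential $V^\KS$, unique up to a function of time, under
 which the non-interacting ground state with density $\rho_0(0)$ evolves with
 density exactly $\rho^\eps$.
\item The static potentials $U^\KS$ and $U^\Int$ of $\rho^\eps(s)$ exist. Modulo
 a function of time,
 \[
  V^\KS-V_\ext=U^\KS-U^\Int
  +\sum_{j=1}^J\eps^{2j}\bigl(U_{2j}^\KS-U_{2j}^\Int\bigr)+O(\eps^{2J+2})
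 \]
 in $L^2(\TT)$, uniformly in time. All terms on the right are evaluated along
 $\rho^\eps$.
\end{enumerate}
In particular, the error of the adiabatic approximation to the
Hartree-exchange-correlation potential is $O(\eps^2)$.
\end{theorem}
\begin{proof}
Put $k=\max(p+1,2J+3)$, $S=\eps^{2-k}$ and
$\cC=\{(s,\rho_0(s)):0\le s\le1\}$. By perturbation theory of a simple
eigenvalue, $\rho_0\in C^\infty(\RR;\cK^2)$. Since $\rho_0>0$, the compact set
$\cC$ is contained in both $\cR^\Int$ and $\cR^\KS$.

Apply Prop.~\ref{prop:trunc} to the interacting system and the path $\rho_0$,
with $n=0$ and with $2k+2$ in place of $k$. For $n=0$ the potential in
\eqref{eq:trunc} is $V_\ext$ plus a function of $s$. So the resulting $\psi$ is
the physical wave function up to a phase, and $\rho_\psi=\rho^\eps$. The
solution is regular, so $\rho^\eps$ is of class $C^{k+4}$ and its derivatives
vanish at $s=0$. By \eqref{eq:final} and \eqref{eq:p2},
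\[
 |\rho^\eps-\rho_0|_2\le C\eps,\qquad
 \sum_{j=1}^{k+4}|\partial_s^j\rho^\eps|_2\le CD_{k+4}
 \le C\bigl(\mathbf 1_{[0,1]}+\eps^{k-2}\bigr).
\]
Hence $\rho^\eps$ satisfies Assumption~\ref{asm:rho} for both systems, with $A$
independent of $\eps$.

Thm.~\ref{thm:existence} for the non-interacting system gives (i). For the
interacting system, its uniqueness assertion shows that the dynamical potential
of $\rho^\eps$ is $V_\ext$ up to a function of $s$. Subtracting the two
expansions of Thm.~\ref{thm:expansion} gives (ii).
\end{proof}

Both the static and the dynamical potentials transform by composition with
$\kappa_s$. Therefore the error bounds hold in the laboratory frame too.

\begin{remark}
Some representability hypothesis is needed even to define $U^\KS$; in the whole
space such a hypothesis can fail for Coulomb systems \cite{OpenAI}. Here are
two situations in which the spectral part of Assumption~\ref{asm:KS} holds. In
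both we use the fact that, when no antisymmetry is imposed, a Schr\"odinger
operator with a Kato class potential has a simple, continuous and strictly
positive ground state \cite{Simon}.
\begin{enumerate}[label=(\roman*)]
\item \emph{Closed shells at weak coupling.} Suppose that the one-particle
 Hamiltonian with potential $V_\ext(s)$ has a gap after its $N$th eigenvalue,
 counted with spin, for all $s\in[0,1]$. For $W=0$ the ground state is then
 non-degenerate. Its density is positive, because the lowest orbital is. The
 ground state depends continuously in $\cH^2$ on the coupling constant, and
 $\cR^\KS$ is open. So the assumption holds for small coupling.
\item \emph{Two electrons at any coupling and for any $V_\ext$.} The ground
 state is a non-degenerate singlet with a positive spatial part. In the
 laboratory frame, $\sqrt{\rho_0}$ is the lowest orbital of the potential
 $\Delta\sqrt{\rho_0}/(2\sqrt{\rho_0})$, which belongs to $L^2$.
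\end{enumerate}
\end{remark}

\appendix

\section{Products and elliptic operators}

\begin{lemma}\label{lem:products}
The following estimates hold:
\begin{subequations}
\begin{gather}
 \|\hat f\psi\|_a\le C|f|_a\|\psi\|_2\quad(a=-1,0,1,2),\qquad
 \|\hat f\psi\|_{-1}\le C|f|_0\|\psi\|_1,\label{eq:p1}\\
 |\rho[\eta,\psi]|_a\le C\|\eta\|_a\|\psi\|_2\quad(a=0,1,2),\label{eq:p2}\\
 \|X_f\psi\|_{a-1}+\|J_f\psi\|_{a-1}\le C|f|_3\|\psi\|_a\quad(a=1,2).\label{eq:p3}
\end{gather}
\end{subequations}
The last one also holds for the $s$-derivatives of $X_f$ and $J_f$. In the
first one with $a=0$, the norm $\|\psi\|_2$ may be replaced by
$\|\psi\|_{7/4}$.
\end{lemma}
\begin{proof}
In three dimensions $\cK^{7/4}\subset L^\infty$ and $\cK^1\subset L^6$. By the
Leibniz rule and H\"older's inequality,
\[
 |fh|_a\le C|f|_a|h|_2\quad(a=0,1,2),\qquad|fh|_0\le C|f|_1|h|_1 .
\]
Apply these bounds in the variable $x_j$ with the other variables fixed, and
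then integrate over those. This gives \eqref{eq:p2}, by the Cauchy--Schwarz
inequality. Applied also to derivatives of $\psi$ in the other variables, it
gives \eqref{eq:p3} and the cases $a\ge0$ of \eqref{eq:p1}. The two estimates
in $\cH^{-1}$ are dual to \eqref{eq:p2} with $a=1$ and to
$|\rho[\eta,\psi]|_0\le C\|\eta\|_1\|\psi\|_1$.
\end{proof}

\begin{lemma}\label{lem:elliptic}
Let $\gamma$ be a real symmetric matrix field and $\sigma$ a real function such
that $\gamma\ge c_0>0$, $\int\sigma\ge c_0$ and $|\gamma|_2+|\sigma|_1\le c_1$.
Put $L=-\nabla\cdot\gamma\nabla$ and $P=P_n$, where $0\le n\le\infty$. Then
\[
 |v|_{-1}\le C\bigl(|PLv|_{-3}+|\langle v,\sigma\rangle|\bigr),\qquad
 v\in P\cK^0,
\]
where $C$ depends only on $c_0$ and $c_1$.
\end{lemma}
\begin{proof}
Let $n<\infty$, and let $h\in P\cK^1$ have mean zero. By coercivity there is a
unique $f=Pf$ of mean zero with $PLf=h$, and $|f|_1\le C|h|_{-1}$. Apply
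$\partial^\alpha$ with $|\alpha|=2$ to this equation and pair the result with
$\partial^\alpha f$. The commutator satisfies
\[
 \bigl|[\partial^\alpha,\gamma]\nabla f\bigr|_0
 \le C\bigl(\|\nabla^2\gamma\|_{L^2}\|\nabla f\|_{L^\infty}
 +\|\nabla\gamma\|_{L^6}\|\nabla^2f\|_{L^3}\bigr)\le C|f|_{11/4}.
\]
Hence $|f|_3\le C(|h|_1+|f|_{11/4})$, and interpolation gives $|f|_3\le C|h|_1$.
Taking a weak limit, we obtain a solution with the same bound for $n=\infty$.

Now $|\langle v,h\rangle|=|\langle PLv,f\rangle|\le C|PLv|_{-3}|h|_1$. This
bounds the mean-zero part of $v$ in $\cK^{-1}$. The mean of $v$ is then
controlled by $\langle v,\sigma\rangle$.
\end{proof}

\section{Time regularity for non-autonomous equations}\label{appx:evolution}

Let $Q(s)$, $s\in[0,S]$, be self-adjoint with domain $\cH^2$, and of class
$C^1$ as a bounded operator $\cH^2\to\cH$. We use the following classical
result of Kato; see \cite{Kato70} and \cite[Chap.~5]{Pazy}. There is a unitary
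evolution $T(s,s')$ generated by $Q$, which is strongly continuous on $\cH$ and
on $\cH^2$. If $F\in C([0,S];\cH^2)$ or $F\in C^1([0,S];\cH)$, then
\[
 (\cS F)(s)=-\im\int_0^sT(s,s')F(s')\,\dif s'
\]
is the unique solution of $\im\dot\eta=Q\eta+F$, $\eta(0)=0$, in
$C([0,S];\cH^2)\cap C^1([0,S];\cH)$.

For a function with values in $\mathcal X$ we write
$[F]_l(s)=\sum_{j=0}^l\|F^{(j)}(s)\|_{\mathcal X}$.

\begin{lemma}\label{lem:duhamel}
Suppose that $Q$ is of class $C^{l+1}$. For $\mathcal X=\cH$ and
$\mathcal X=\cH^2$, the operator $\cS$ maps $C_0^l(\mathcal X)$ into itself, and
\begin{equation}\label{eq:volterra}
 [\cS F]_l(s)\le C\int_0^s[F]_l(s')\,\dif s' .
\end{equation}
Moreover, $\cS$ maps $C_0^{l+1}(\cH)$ into $C_0^l(\cH^2)$.
\end{lemma}
\begin{proof}
The operator $E=\im\dot Q(Q+\im)^{-1}$ is bounded on $\cH$ and of class $C^l$.
Let $\eta=\cS F$. If $F\in C_0^1(\cH)$, then
$\zeta=(Q+\im)\eta+F=\im\dot\eta+\im\eta$ satisfies
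\begin{equation}\label{eq:z1}
 \zeta=\cS\bigl(E\zeta+(\im-E)F+\im\dot F\bigr).
\end{equation}
If instead $F\in C([0,S];\cH^2)$, then $\xi=(Q+\im)\eta$ satisfies
\begin{equation}\label{eq:z2}
 \xi=\cS\bigl(E\xi+(Q+\im)F\bigr).
\end{equation}
To check these identities, differentiate $\zeta$ and $\xi$ in $\cH^{-2}$, pair
with $T(s',s)\varphi$ for $\varphi\in\cH^2$, and integrate in $s'$.

For $\mathcal X=\cH$, the first assertion is clear at order $0$. Suppose that
it holds at some order $m\le l$. By \eqref{eq:volterra}, the Neumann series for
$(1-\cS E)^{-1}$ converges on $C_0^m(\cH)$, and $(1-\cS E)^{-1}\cS$ satisfies a
bound of the same form. For $F\in C_0^{m+1}(\cH)$, Eq.~\eqref{eq:z1} therefore
gives
\[
 \zeta\in C_0^m(\cH),\qquad[\zeta]_m(s)\le C\int_0^s[F]_{m+1}(s')\,\dif s' .
\]
Since $\dot\eta=-\im\zeta-\eta$, the assertion holds at order $m+1$.

The case $\mathcal X=\cH^2$ follows in the same way from \eqref{eq:z2}. The last
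assertion follows from $\eta=(Q+\im)^{-1}(\zeta-F)$.
\end{proof}

\end{document}
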